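\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Spherical maximal operators, fractal measures and a count of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $L^p(\mu)\to L^p(\nu)$ bounds for the single scale spherical maximal operator due to Iosevich, Krause, Sawyer, Taylor and Uriarte-Tuero, in every dimension $d\ge 2$ and for the full range of exponents. The original proof quotes the local smoothing theorem of Mockenhaupt, Seeger and Sogge. We obtain the same smoothing exponent by expanding a fourth power, counting approximate rectangles in a lattice cube of fixed size, and iterating. No square function estimate or Kakeya type maximal inequality is needed, and no theorem on decoupling or Fourier integral operators is quoted.
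\end{abstract}

\section{Introduction}

Let $\sigma$ be the surface measure on the unit sphere of $\R^d$, $d\ge2$, and let $\sigma_t$ be its dilate, $\widehat{\sigma_t}(\xi)=\widehat\sigma(t\xi)$. The operator
$$ f\mapsto \sup_{t>0}|\sigma_t*f| $$
is bounded on $L^p(\R^d)$ when $p>\frac{d}{d-1}$, by theorems of Stein (\cite{St76}) for $d\ge3$ and Bourgain (\cite{B86}) for $d=2$.

Questions about blowup sets of waves and about distance sets call for a version in which Lebesgue measure is replaced by compactly supported Borel measures $\mu,\nu$ with
\begin{equation}\label{growth}
\mu(B(x,r))\le Cr^{s_\mu},\qquad \nu(B(x,r))\le Cr^{s_\nu}\qquad (x\in\R^d,\ r>0),
\end{equation}
where $0\le s_\mu,s_\nu\le d$. Iosevich, Krause, Sawyer, Taylor and Uriarte-Tuero (\cite{IKSTU}) proved that
\begin{equation}\label{maxop}
{\mathcal A}f(x)=\sup_{t\in[1,2]}|\sigma_t*(f\mu)(x)|
\end{equation}
maps $L^p(\mu)$ to $L^p(\nu)$ for $p$ in an explicit interval. Their result is Theorem \ref{main} below.

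The theorem contains the single scale form of Bourgain's theorem, and its difficulty lies in one estimate: a solution of the wave equation gains almost $\frac18$ of a derivative in $L^4$, compared with the fixed time bound, when it is integrated in time. In \cite{IKSTU} this is quoted from Mockenhaupt, Seeger and Sogge (\cite{MSS92}, \cite{MSS93}), and the fixed time bound is quoted from Seeger, Sogge and Stein (\cite{SSS91}). The proof of the gain in \cite{MSS92} and \cite{MSS93} combines a reverse square function estimate for the cone, a Nikodym type maximal inequality for light rays and a forward square function estimate. Larger gains follow from the deeper work of Bourgain and Demeter (\cite{BD15}) and Guth, Wang and Zhang (\cite{GWZ20}); see also \cite{Wa26} for an account of OpenAI's recently announced proof of the local smoothing conjecture. Ham, Ko and Lee (\cite{HKL}) combined \cite{GWZ20} with trilinear restriction to obtain sharper results for fractal $\nu$. The other approaches to the circular maximal theorem (\cite{B86}, \cite{Sch98}; see the recent exposition \cite{GH26}) rest on a delicate analysis of tangent circles.

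Our purpose is to show that the exponent required in \cite{IKSTU} comes from an elementary count. If four frequencies on a radially thin piece of the light cone satisfy $\zeta_1+\zeta_2=\zeta_3+\zeta_4$, then their directions, in stereographic coordinates, nearly form a rectangle. In a cube of $\Z^{d-1}$ of side $L$, a given point is a vertex of $O(L^{2d-3})$ such approximate rectangles. Applying this at each scale from $1$ down to $R^{-1/2}$, where $R$ is the frequency, costs $R^{(2d-3)/2}$ in the fourth power of the $L^4$ norm, up to an arbitrarily small power of $R$. This is exactly the exponent of \cite{MSS93}.

The ideas behind this argument have well known sources. Reading curvature off the expansion of an $L^4$ norm goes back to Fefferman (\cite{F73}) and C\'ordoba (\cite{C77}), and the decomposition into sectors is that of \cite{F73} and \cite{SSS91}. Wolff (\cite{W00}) discovered that local smoothing follows from inequalities such as our Lemma \ref{count}, now called decoupling inequalities. Cutting the cone into radially thin pieces and iterating is the device of Pramanik and Seeger (\cite{PS07}), which was used in \cite{BD15} to pass from the paraboloid to the cone. This is the closest earlier argument. Up to the small loss, Lemma \ref{count} is a consequence of the main theorem of \cite{BD15}, and for $d=2$ it amounts to running the Pramanik--Seeger iteration on the Fefferman--C\'ordoba inequality, a possibility that may be familiar to experts. What we add is the observation that a plain count at one scale, the same in all dimensions, can replace the deep input and still gives the whole of Theorem \ref{main}.

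Besides Plancherel's theorem and Riesz--Thorin interpolation, the only result we quote is the classical formula (\cite{So93}, Theorem 1.2.1)
\begin{equation}\label{bessel}
\widehat\sigma(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(|\xi|)\quad (|\xi|\ge\tfrac12),\qquad |a_\pm^{(k)}(r)|\le C_k\,r^{-\frac{d-1}{2}-k}\quad (r\ge\tfrac12,\ k\ge0).
\end{equation}
Here $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The paper has three further sections.

\begin{itemize}
\item In Section \ref{convolution} we explain how to pass between $\mu,\nu$ and Lebesgue measure at a given frequency.
\item In Section \ref{maximal} we state the maximal theorem and deduce it from an estimate for the wave equation.
\item In Section \ref{wave} we prove that estimate. The count of rectangles is carried out there.
\end{itemize}

\section{Convolution inequalities for fractal measures}\label{convolution}

For $R\ge1$ put $w_R(x)=R^d(1+R|x|)^{-d-1}$. Integration by parts shows that if $h$ is supported in a fixed ball, then
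\begin{equation}\label{bump}
\text{the inverse Fourier transform of } h(\xi/R) \text{ is bounded by } C\|h\|_{C^{d+1}}\,w_R .
\end{equation}

Fix a smooth partition of unity $1=\beta_0(\xi)+\sum_{j\ge1}\beta(2^{-j}\xi)$, with $\beta_0$ compactly supported and $\beta$ supported in $\{\frac12\le|\xi|\le2\}$, and let $P_0,P_1,\dots$ be the corresponding multiplier operators. Fix also $\psi\in C_0^\infty(\{\frac14\le|\xi|\le4\})$ equal to $1$ on the support of $\beta$. Finally, let $\rho\in C_0^\infty(\R^d)$ have integral $1$, and write $\rho_\delta(x)=\delta^{-d}\rho(x/\delta)$.

The measures enter only through the following standard lemma, versions of which appear in \cite{IKSTU} and \cite{HKL}.

\begin{lemma}\label{transfer}
Suppose that \eqref{growth} holds, $1\le p<\infty$ and $R\ge1$. Then
$$ \|w_R*(|f|\mu)\|_{L^p(\R^d)}\lesssim R^{\frac{d-s_\mu}{p'}}\|f\|_{L^p(\mu)},\qquad
\|w_R*|G|\,\|_{L^p(\nu)}\lesssim R^{\frac{d-s_\nu}{p}}\|G\|_{L^p(\R^d)}. $$
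\end{lemma}

\begin{proof}
We have $\int w_R\lesssim1$ and
$$ w_R*\mu(x)\lesssim R^d\sum_{k\ge0}2^{-k(d+1)}\mu(B(x,2^k/R))\lesssim R^{d-s_\mu}. $$
Likewise $w_R*\nu\lesssim R^{d-s_\nu}$. By H\"older's inequality,
$$ \big(w_R*(|f|\mu)\big)^p\lesssim R^{(d-s_\mu)(p-1)}\,w_R*(|f|^p\mu),\qquad (w_R*|G|)^p\lesssim w_R*|G|^p. $$
Integrate the first inequality against $dx$ and the second against $d\nu$.
\end{proof}

\begin{remark}
The $L^2$ convolution bound of \cite{IKSTU} follows at once. Let $\lambda$ be a tempered distribution whose Fourier transform is a function with $|\widehat\lambda(\xi)|\le C|\xi|^{-\alpha}$, where $d-\frac{s_\mu+s_\nu}{2}<\alpha<d$, and let $u=\lambda*\rho_\delta*(f\mu)$. Then $|P_0u|\lesssim\|f\|_{L^1(\mu)}$. For $R=2^j\ge2$, \eqref{bump} gives $|P_ju|\lesssim w_R*|P_ju|$ and $|P_j(f\mu)|\lesssim w_R*(|f|\mu)$. By the lemma and Plancherel's theorem,
$$ \|P_ju\|_{L^2(\nu)}\lesssim R^{\frac{d-s_\nu}{2}}R^{-\alpha}R^{\frac{d-s_\mu}{2}}\|f\|_{L^2(\mu)}. $$
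Summing in $j$, we get $\|u\|_{L^2(\nu)}\lesssim\|f\|_{L^2(\mu)}$ uniformly in $\delta$.
\end{remark}

\section{The maximal theorem for fractal measures}\label{maximal}

Since $\sigma_t*(f\mu)$ is a priori only a measure, we define its values in \eqref{maxop} by mollification:
\begin{equation}\label{limit}
\sigma_t*(f\mu)(x)=\lim_{\delta\to0}\rho_\delta*\sigma_t*(f\mu)(x).
\end{equation}
The existence of this limit will be part of the conclusion. Put
$$ \epsilon(p)=\frac12\Big(\frac12-\frac1p\Big)\quad\text{for } 2\le p\le4,\qquad \epsilon(p)=\frac1{2p}\quad\text{for } p\ge4. $$

\begin{theorem}[\cite{IKSTU}]\label{main}
Let $d\ge2$, and let $\mu,\nu$ be compactly supported Borel measures on $\R^d$ satisfying \eqref{growth}. Then $\|{\mathcal A}f\|_{L^p(\nu)}\le C\|f\|_{L^p(\mu)}$ in each of the following cases.

\vskip.1in
i) $s_\mu+s_\nu>d+2$, $s_\mu>1$ and $\frac{d+s_\mu-s_\nu}{s_\mu-1}<p<p_U$, where $p_U$ is the supremum of those $q\ge2$ for which
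\begin{equation}\label{upper}
d-s_\mu+\frac{s_\mu-s_\nu}{q}<\frac{d-2}{q}+\epsilon(q).
\end{equation}

\vskip.1in
ii) $s_\mu+s_\nu=d+2$, $s_\mu>1$, $2\le s_\nu<\frac94$ and $2<p\le4$.

\vskip.1in
iii) $s_\mu+s_\nu<d+2$, $3s_\mu+s_\nu>3d+\frac32$ and
$$ \frac{s_\nu-s_\mu+d-\frac52}{d-s_\mu-\frac14}<p<\frac{s_\nu-s_\mu+d-\frac32}{d-s_\mu}, $$
where the right endpoint is $\infty$ if $s_\mu=d$.
\end{theorem}

\begin{remark}\label{meaning}
In each case we shall prove the same bound for the larger function
$$ \sup_{\delta>0}\sup_{t\in[1,2]}|\rho_\delta*\sigma_t*(f\mu)|. $$
We shall also see that for $\nu$-almost every $x$ the limit \eqref{limit} exists uniformly in $t\in[1,2]$. It equals $\sum_j\sigma_t*P_j(f\mu)(x)$, which is the series estimated in \cite{IKSTU}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Fix a Schwartz function $\phi$ on $\R$ with $|\phi|\ge1$ on $[-2,2]$ and $\widehat\phi$ supported in $[-1,1]$. For $R\ge1$ let
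$$ T_Rg(x,t)=\frac{\phi(t)}{(2\pi)^d}\int e^{i(x\cdot\xi+t|\xi|)}\beta(\xi/R)\,\widehat g(\xi)\,d\xi. $$
Let $\gamma(p)=(d-1)(\frac1p-\frac12)$ for $1\le p\le2$, and $\gamma(p)=(d-1)(\frac12-\frac1p)-\epsilon(p)$ for $2\le p\le\infty$. Thus
\begin{equation}\label{vertices}
\gamma(1)=\frac{d-1}2,\qquad\gamma(2)=0,\qquad\gamma(4)=\frac{2d-3}{8},\qquad\gamma(\infty)=\frac{d-1}2,
\end{equation}
and $\gamma$ is affine in $1/p$ between these four exponents. The following estimate, originally due to \cite{MSS92} and \cite{MSS93} for $p>2$, is proved from scratch in Section \ref{wave}.

\begin{proposition}\label{smoothing}
For $1\le p\le\infty$, $\eta>0$ and $R\ge1$,
$$ \|T_Rg\|_{L^p(\R^{d+1})}\le C_\eta R^{\gamma(p)+\eta}\|g\|_{L^p(\R^d)}. $$
\end{proposition}

Let $1\le p<\infty$ and $f\in L^p(\mu)$, and define
$$ M_jf(x)=\sup_{\delta>0}\sup_{t\in[1,2]}|\rho_\delta*\sigma_t*P_j(f\mu)(x)|. $$
Clearly $M_0f\lesssim\|f\|_{L^1(\mu)}$, so $\|M_0f\|_{L^p(\nu)}\lesssim\|f\|_{L^p(\mu)}$.

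Now let $R=2^j\ge2$. Define the Schwartz function $g$ by $\widehat g(\xi)=\psi(\xi/R)\widehat{f\mu}(\xi)$, and put $U=T_Rg$. By \eqref{bessel}, for $t\in[1,2]$,
$$ \rho_\delta*\sigma_t*P_j(f\mu)=\sum_\pm\frac{1}{\phi(\pm t)}\,K_\pm*U(\cdot,\pm t),\qquad
\widehat{K_\pm}(\xi)=\widehat\rho(\delta\xi)\,a_\pm(t|\xi|)\,\psi(\xi/R). $$
The function $\xi\mapsto\widehat{K_\pm}(R\xi)$ has $C^{d+1}$ norm $O(R^{-(d-1)/2})$, uniformly in $t$ and $\delta$. Hence \eqref{bump} gives
$$ M_jf\lesssim R^{-\frac{d-1}2}\,w_R*G,\qquad\text{where } G(y)=\sup_{t\in\R}|U(y,t)|. $$
The Fourier transform of $U(y,\cdot)$ is supported in $[-3R,3R]$. So $U(y,\cdot)$ is reproduced by convolution with a Schwartz function at scale $1/R$, and H\"older's inequality gives $G(y)\lesssim R^{1/p}\|U(y,\cdot)\|_{L^p(\R)}$. Also $|g|\lesssim w_R*(|f|\mu)$ by \eqref{bump}. Lemma \ref{transfer} and Proposition \ref{smoothing} now yield
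$$ \|M_jf\|_{L^p(\nu)}\lesssim R^{-\frac{d-1}2+\frac{d+1-s_\nu}p}\|U\|_{L^p(\R^{d+1})}\lesssim R^{E(p)+\eta}\|f\|_{L^p(\mu)}, $$
where
$$ E(p)=\gamma(p)-\frac{d-1}2+\frac{d+1-s_\nu}{p}+\frac{d-s_\mu}{p'}. $$

Suppose that $E(p)<0$. Taking $\eta$ small, we obtain $\|\sum_jM_jf\|_{L^p(\nu)}\lesssim\|f\|_{L^p(\mu)}$. Moreover,
$$ \rho_\delta*\sigma_t*(f\mu)(x)=\sum_{j\ge0}\rho_\delta*\sigma_t*P_j(f\mu)(x). $$
The $j$th term is bounded by $M_jf(x)$, and it tends to $\sigma_t*P_j(f\mu)(x)$ uniformly in $t$ as $\delta\to0$. Dominated convergence, applied at each point where $\sum_jM_jf(x)<\infty$, proves all the assertions of Remark \ref{meaning} and hence the bound for ${\mathcal A}$.

It remains to check that $E(p)<0$ in the three cases. Substituting the value of $\gamma$, we find
\begin{equation}\label{lines}
pE(p)=\begin{cases}
(1-s_\mu)\,p+(d+s_\mu-s_\nu), & 1\le p\le2,\\[2pt]
(d-s_\mu-\frac14)\,p-(s_\nu-s_\mu+d-\frac52), & 2\le p\le4,\\[2pt]
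(d-s_\mu)\,p-(s_\nu-s_\mu+d-\frac32), & p\ge4.
\end{cases}
\end{equation}
This function is continuous and its slopes increase, so it is convex. Note that
$$ 2E(2)=d+2-s_\mu-s_\nu,\qquad 4E(4)=3d+\tfrac32-3s_\mu-s_\nu. $$

\subsubsection{Proof of part i)}

Here $E(2)<0$, and the first line of \eqref{lines} is negative for $\frac{d+s_\mu-s_\nu}{s_\mu-1}<p\le2$. For $q\ge2$ the inequality $E(q)<0$ is precisely \eqref{upper}. If $2<p<p_U$, there is therefore some $q>p$ with $E(q)<0$, and convexity gives $E(p)<0$.

\subsubsection{Proof of parts ii) and iii)}

In part ii), $E(2)=0$ and the second line of \eqref{lines} has slope $s_\nu-\frac94<0$. Thus $E<0$ on $(2,4]$. In part iii), $E(2)>0>E(4)$. So the second line has negative slope, and its zero, which is the stated left endpoint, lies in $(2,4)$. The third line is negative from $p=4$ up to the stated right endpoint. \qed

\section{Estimates for the wave equation}\label{wave}

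In this section we prove Proposition \ref{smoothing}. Put $n=d-1$. For $\xi=(\xi',\xi_d)$ with $\xi_d>0$, define
$$ r(\xi)=|\xi|+\xi_d,\qquad v(\xi)=\frac{\xi'}{r(\xi)}\in\R^n. $$
Thus $v(\xi)$ is the stereographic projection of $\xi/|\xi|$, we have $|v|<1$, and
\begin{equation}\label{cone}
\big(|\xi|+\xi_d,\ \xi',\ |\xi|-\xi_d\big)=r\,(1,\ v,\ |v|^2).
\end{equation}

Let $L\ge10$ be an integer, and let $R\ge L^2$. Let $B$ be the closed ball of radius $L^{-2}$ centered at $(0,\dots,0,c_0)$, where $\frac12\le c_0\le2$. With $r_0=2c_0R\ge R$, we have
\begin{equation}\label{thin}
|r(\xi)/r_0-1|\le2L^{-2}\qquad\text{whenever } \xi/R\in B.
\end{equation}
For $m\in\Z^n$ define
$$ \Theta_m=\big\{(\xi,\tau):\ \xi/R\in B,\ \ \big|\tau-|\xi|\big|\le1,\ \ |R^{1/2}v(\xi)-m|_\infty\le1\big\}. $$

\begin{lemma}\label{count}
There is a constant $C_0$, depending only on $d$, with the following property. If the $U_m$ are Schwartz functions on $\R^{d+1}$ with $\widehat{U_m}$ supported in $\Theta_m$, and $Q=m_0+\{0,\dots,L^k-1\}^n$ with $m_0\in\Z^n$ and $k\ge0$, then
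$$ \Big\|\sum_{m\in Q}U_m\Big\|_4^4\le(C_0L^{2d-3})^k\sum_{m\in Q}\|U_m\|_4^4. $$
\end{lemma}

We shall apply this to the following functions. Let $b$ be smooth and supported in $B$. Choose $\chi\in C_0^\infty((-1,1)^n)$ with $\sum_{m\in\Z^n}\chi(\cdot-m)=1$, and for a Schwartz function $g$ set
\begin{equation}\label{pieces}
U_m(x,t)=\frac{\phi(t)}{(2\pi)^d}\int e^{i(x\cdot\xi+t|\xi|)}\,b(\xi/R)\,\chi(R^{1/2}v(\xi)-m)\,\widehat g(\xi)\,d\xi.
\end{equation}
The space-time Fourier transform of $U_m$ is $\widehat\phi(\tau-|\xi|)\,b(\xi/R)\,\chi(R^{1/2}v(\xi)-m)\,\widehat g(\xi)$, which is smooth and supported in $\Theta_m$.

\begin{lemma}\label{sector}
The functions \eqref{pieces} satisfy
$$ \|U_m\|_p\lesssim\|g\|_p\quad(1\le p\le\infty),\qquad\sum_m\|U_m\|_4^4\lesssim\|g\|_4^4, $$
with constants that may depend on $b$, but not on $R$ or $m$.
\end{lemma}

\subsection{Proof of Lemma \ref{count}}

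All implicit constants in this proof depend only on $d$. We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, split $Q$ into the cubes
$$ Q_a=m_0+L^{k-1}a+\{0,\dots,L^{k-1}-1\}^n,\qquad a\in\{0,\dots,L-1\}^n, $$
and let $V_a=\sum_{m\in Q_a}U_m$. It suffices to prove that
\begin{equation}\label{step}
\Big\|\sum_aV_a\Big\|_4^4\le C_0L^{2d-3}\sum_a\|V_a\|_4^4.
\end{equation}

The left side is the sum of the integrals $\int V_{a_1}V_{a_2}\overline{V_{a_3}V_{a_4}}$. Call $(a_1,a_2,a_3,a_4)$ \emph{resonant} if this integral is not zero. We claim that every resonant quadruple is an approximate rectangle, in the sense that
\begin{equation}\label{rectangle}
a_4=a_1+a_2-a_3+O(1),\qquad\Big|a_3-\frac{a_1+a_2}2\Big|=\frac{|a_1-a_2|}2+O(1).
\end{equation}

Assume this for the moment, and fix $a_1$. There are $L^n$ choices of $a_2$. Then $a_3$ lies within $O(1)$ of a fixed sphere of radius $O(L)$ in $\R^n$, which leaves $O(L^{n-1})$ choices. (For $n=1$ the sphere has at most two points.) Finally there are $O(1)$ choices of $a_4$. So $a_1$ occupies the first position in $O(L^{2n-1})=O(L^{2d-3})$ resonant quadruples, and by symmetry the same count holds for the other three positions. Each integral is at most $\frac14\sum_{i=1}^4\|V_{a_i}\|_4^4$ in absolute value, and \eqref{step} follows.

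We now prove \eqref{rectangle}. Write $\sum'x_i$ for $x_1+x_2-x_3-x_4$. By Plancherel's theorem, resonance provides points $(\xi_i,\tau_i)$ in the supports of the $\widehat{V_{a_i}}$ with $\sum'\xi_i=0$ and $\sum'\tau_i=0$. Then $D=\sum'|\xi_i|$ satisfies $|D|\le4$. Writing $r_i=r(\xi_i)$ and $v_i=v(\xi_i)$, we get from \eqref{cone}
\begin{equation}\label{moments}
{\sum}'r_i=D,\qquad{\sum}'r_iv_i=0,\qquad{\sum}'r_i|v_i|^2=D.
\end{equation}
Let $h=L^{k-1}R^{-1/2}$, $c=\frac12(v_1+v_2)$ and $z_i=(v_i-c)/h$, so that $z_2=-z_1$. The definitions of $\Theta_m$ and $Q_a$ give $v_i=R^{-1/2}m_0+h(a_i+O(1))$. Hence
\begin{equation}\label{za}
z_i=a_i-\frac{a_1+a_2}2+O(1),\qquad |z_i|\lesssim L.
\end{equation}
Since $|c|\le1$, $r_0h\ge R^{1/2}\ge L$ and $r_0h^2\ge1$, the identities \eqref{moments} imply
$$ {\sum}'\frac{r_i}{r_0}z_i=-\frac{Dc}{r_0h}=O(L^{-1}),\qquad{\sum}'\frac{r_i}{r_0}|z_i|^2=\frac{D(1+|c|^2)}{r_0h^2}=O(1). $$
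By \eqref{thin} and $|z_i|\lesssim L$, both estimates remain true when each $r_i/r_0$ is replaced by $1$. That is,
$$ z_3+z_4=O(L^{-1}),\qquad|z_3|^2+|z_4|^2=2|z_1|^2+O(1). $$
The first relation gives $|z_4|^2=|z_3|^2+O(1)$, so the second gives $|z_3|^2=|z_1|^2+O(1)$. Therefore $|z_3|=|z_1|+O(1)$, because $(x-y)^2\le|x^2-y^2|$ for $x,y\ge0$. In view of \eqref{za}, this and the first relation are the two assertions of \eqref{rectangle}. \qed

\subsection{Proof of Lemma \ref{sector}}

Put $\theta=R^{-1/2}$. Let $\omega$ be the direction of some point in the support of $b(\xi/R)\chi(R^{1/2}v(\xi)-m)$; if the support is empty, then $U_m=0$. Inverse stereographic projection is Lipschitz, so $|\xi/|\xi|-\omega|\lesssim\theta$ on this support. Use the linear coordinates $y=(y_1,y')$ given by
$$ \xi=R(y_1\omega+\theta y'),\qquad y'\perp\omega. $$
On the support we have $\frac14\le y_1\le3$ and $|y'|\lesssim1$. Moreover,
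\begin{align*}
b(\xi/R)&=b(y_1\omega+\theta y'),\\
|\xi|-\xi\cdot\omega&=\frac{|y'|^2}{y_1+\sqrt{y_1^2+\theta^2|y'|^2}},\\
R^{1/2}\big(v(\xi)-v(\omega)\big)&=\int_0^1Dv\Big(\omega+u\theta\frac{y'}{y_1}\Big)\frac{y'}{y_1}\,du.
\end{align*}
In the last line we used that $v$ is homogeneous of degree $0$; the segment of integration lies in a fixed compact subset of $\{\xi_d>0\}$. All $y$-derivatives of the three right hand sides are bounded on the support, uniformly in $R$ and $m$. Consequently
$$ e^{it(|\xi|-\xi\cdot\omega)}\,b(\xi/R)\,\chi(R^{1/2}v(\xi)-m), $$
as a function of $y$, is supported in a fixed ball and has $C^{d+1}$ norm $O((1+|t|)^{d+1})$. By \eqref{bump}, its inverse Fourier transform has $L^1$ norm $O((1+|t|)^{d+1})$. This norm is unchanged by a linear change of variables, and multiplication by $e^{it\xi\cdot\omega}$ merely translates the kernel. Thus
$$ \|U_m(\cdot,t)\|_{L^p(\R^d)}\lesssim|\phi(t)|(1+|t|)^{d+1}\|g\|_p, $$
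and the first assertion follows from the rapid decay of $\phi$.

In particular $\sup_m\|U_m\|_\infty\lesssim\|g\|_\infty$. Since the cutoffs have bounded overlap, Plancherel's theorem gives $\sum_m\|U_m\|_2^2\lesssim\|g\|_2^2$. The second assertion follows by interpolating these two bounds for the linear map $g\mapsto(U_m)_m$, whose values are functions on $\Z^n\times\R^{d+1}$. \qed

\subsection{Proof of Proposition \ref{smoothing}}

By \eqref{vertices} and the Riesz--Thorin theorem, we need only consider $p=1,2,4,\infty$. The case $p=2$ is Plancherel's theorem. Given $\eta>0$, fix an integer $L\ge10$ with $C_0\le L^\eta$. From now on constants may depend on $L$.

For $R\le L^2$, \eqref{bump} shows that the kernel of $g\mapsto T_Rg(\cdot,t)$ has $L^1$ norm $O(|\phi(t)|(1+|t|)^{d+1})$, which suffices. So let $R\ge L^2$. A partition of unity, independent of $R$, writes $\beta$ as a finite sum of smooth functions $b$, each supported in a ball of radius $L^{-2}$ with center in $\{\frac12\le|\xi|\le2\}$. We treat each $b$ separately, and after a rotation we may assume that its ball is $B$. It is then enough to estimate $\sum_mU_m$, with $U_m$ given by \eqref{pieces}.

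Since $|v|<1$, only indices with $|m|_\infty\le R^{1/2}+1$ contribute. There are $O(R^{(d-1)/2})$ of them, so Lemma \ref{sector} and the triangle inequality settle the cases $p=1$ and $p=\infty$. These indices also lie in a single cube $Q$ of side $L^k\lesssim R^{1/2}$. By Lemmas \ref{count} and \ref{sector},
$$ \Big\|\sum_mU_m\Big\|_4^4\le(L^k)^{2d-3+\eta}\sum_m\|U_m\|_4^4\lesssim R^{\frac{2d-3+\eta}2}\|g\|_4^4 $$
for Schwartz $g$, and by density for all $g\in L^4$. As $4\gamma(4)=\frac{2d-3}2$, this is the case $p=4$. The proofs of Proposition \ref{smoothing} and Theorem \ref{main} are complete. \qed

\end{document}
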